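# Unstable polynomial functors in unitary and orthogonal calculus: classification and convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taggart classified the homogeneous space-valued functors of unitary calculus. Later work classified all polynomial functors with values in spectra. We classify all polynomial functors with values in spaces, with no finiteness or connectivity assumptions. Those with layers in degrees $d,\dots,n$ are coalgebras over a comonad built from finitely many extended powers. They are ordinary cocommutative coalgebras exactly when the primes $p\le n/d$ are inverted. We also prove convergence for every functor generated in bounded dimension, in an optimal range in the unitary case, and a chain rule conjectured by Arone and Ching.

## 1. Introduction

We work with ∞-categories. Let $\Bbbk$ be $\mathbb C$ or $\mathbb R$, and put $\delta=\dim_{\mathbb R}\Bbbk$. Let $J$ be the category of finite-dimensional inner product spaces over $\Bbbk$ and isometric embeddings. Write $|V|=\dim_\Bbbk V$, $h_U=J(U,-)$, and $\mathrm{Aut}(j)$ for $U(j)$ or $O(j)$.

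Let $\mathcal S$, $\mathcal S_*$ and $\mathrm{Sp}$ denote spaces, pointed spaces and spectra. A functor $F$ on $J$ has a Weiss tower $\{T_nF\}$ with limit $T_\infty F$. If $F$ is pointed, it has layers $D_jF$ and derivatives $\Theta_jF\in\mathrm{Sp}^{B\mathrm{Aut}(j)}$. We call $F$ *$d$-reduced* if $T_{d-1}F\simeq *$, and *reduced* if it is 1-reduced. By convention $T_{-1}F=*$.

### Previous results

**Classification.** The main theorem of [T] identifies the $n$-homogeneous functors $J\to\mathcal S_*$, for $\Bbbk=\mathbb C$, with spectra with $U(n)$-action. The real case is due to Weiss [W] and Barnes–Oman [BO]. For deloopings of functors with layers in degrees $d,\dots,2d-1$, see Arone–Dwyer–Lesh [ADL].

Polynomial functors with values in *spectra* were classified by Malin–Taggart [MT] and by Barnes–Kędziorek–Taggart [BKT]. The latter identify the $n$-polynomial ones with $\mathrm{Fun}(J_{\le n},\mathrm{Sp})$, where $J_{\le n}$ consists of the spaces of dimension at most $n$. Anel–Biedermann–Finster–Joyal [ABFJ] show that the space-valued Weiss tower is a completion tower of ∞-topoi. I know of no classification of space-valued polynomial functors in general.

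**Convergence.** Barnes–Eldred [BE] treat $V\mapsto G(S^V)$ for analytic $G$. They also treat $BU(V)$ for $|V|\ge1$ and $BO(V)$ for $|V|\ge2$. Taggart [T, Theorems G and H] treats representable functors and certain fibre sequences.

**Chain rule.** Arone and Ching conjectured a formula for the derivatives of a composite $J\to\mathrm{Sp}\to\mathrm{Sp}$. It is recorded in the introduction of [MT].

### New results

An $n$-polynomial functor $F:J\to\mathcal S$ is the same as a space $B=T_0F$ together with a $B$-indexed family of reduced $n$-polynomial functors (Lemma 4.1). The members of the family need not be pointed, even when $F$ is. So it suffices to classify reduced unpointed functors.

Fix $1\le d\le n$ and put $q=\lfloor n/d\rfloor$. We use three categories.

- $\mathcal P$ is the category of $d$-reduced $n$-polynomial functors $J\to\mathcal S$.
- $\mathcal M\simeq\mathrm{Fun}(J_{\le n},\mathrm{Sp})$ is the category of $n$-polynomial functors $J\to\mathrm{Sp}$. Its tensor product is $T_n$ of the pointwise one, and its unit is the constant functor $\mathbb S$.
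- $\mathcal A$ is the category of maps $X\to\mathbb S$ in $\mathcal M$ whose fibre $\bar X$ is $d$-reduced.

There is an adjunction $L:\mathcal P\rightleftarrows\mathcal A:R$, with
$$LF=T_n\Sigma^\infty_+F,\qquad RX=\Omega^\infty X\times_{\Omega^\infty\mathbb S}\{1\}.$$

Let $\Lambda\subseteq\mathbb Q$ be a subring. Let $\mathcal A^\Lambda$ consist of the $X\in\mathcal A$ for which $\bar X$ has $\Lambda$-local values, and let $\mathcal P^\Lambda=L^{-1}\mathcal A^\Lambda$. A pointed $F\in\mathcal P$ lies in $\mathcal P^\Lambda$ exactly when its derivatives are $\Lambda$-local (Corollary 4.4). Let $\mathcal C^\Lambda$ be the category of cocommutative ($E_\infty$) coalgebras in $\mathcal M$ whose counit lies in $\mathcal A^\Lambda$. The diagonal of $F$ lifts $L$ to a functor $\tilde L:\mathcal P^\Lambda\to\mathcal C^\Lambda$.

**Theorem 1 (classification).**

(a) *The functor $L$ is comonadic. Thus $\mathcal P$ is equivalent to the category of coalgebras over $K=LR$. The object $K(\mathbb S\oplus Y)$ has a finite filtration with quotients*
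$$T_n(Y^{\otimes k})_{h\Sigma_k},\qquad 0\le k\le q.$$
*Likewise, $d$-reduced $n$-polynomial functors $J\to\mathcal S_*$ are equivalent to $T_n\Sigma^\infty\Omega^\infty$-coalgebras in the $d$-reduced part of $\mathcal M$.*

(b) *The functor $\tilde L:\mathcal P^\Lambda\to\mathcal C^\Lambda$ is an equivalence if and only if $q!$ is invertible in $\Lambda$.*

If $n<2d$, the comonad is the identity. The pointed case $d=n$, combined with the stable statement (W3) below, is the classification of [T]. The case $d=1$, combined with Lemma 4.1, covers every polynomial functor.

Say that $F:J\to\mathcal S$ is *generated in dimensions $\le m$* if it lies in the closure under colimits of the $h_U$ with $|U|\le m$. For pointed functors we forget the base point. Every finite cell functor has this property for some $m$. A map is *$a$-connective* if all its fibres are $(a-1)$-connected.

**Theorem 2 (convergence).** *Let $F$ be generated in dimensions $\le m$, and put $r=\delta(|V|-m+1)-1$.*

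(a) *If $r\ge1$, then $F(V)\simeq T_\infty F(V)$. If $r\ge2$, then $F(V)\to T_nF(V)$ is $((n+1)(r-1)+1)$-connective for every $n$.*

(b) *Let $V$ be arbitrary, and let $\Phi$ be the fibre of $F(V)\to T_0F$ over a point $b$. If $\Phi$ is connected, the fibre of $T_\infty F(V)$ over $b$ is the Bousfield–Kan completion $\mathbb Z_\infty\Phi$. If $\Phi$ is empty, so is that fibre.*

(c) *For $\Bbbk=\mathbb C$, the convergence range $|V|\ge m$ in (a) is optimal for every $m\ge1$.*

Let $\circledast$ denote Day convolution on $\prod_j\mathrm{Sp}^{B\mathrm{Aut}(j)}$. It is given by induction along $\mathrm{Aut}(a)\times\mathrm{Aut}(b)\subset\mathrm{Aut}(a+b)$.

**Theorem 3 (chain rule).** *Let $G:\mathrm{Sp}\to\mathrm{Sp}$ preserve the zero object and filtered colimits, with Goodwillie derivatives $\partial_kG$. For every reduced $X:J\to\mathrm{Sp}$,*
$$\Theta_*(G\circ X)\simeq\bigoplus_{k\ge1}\big(\partial_kG\otimes(\Theta_*X)^{\circledast k}\big)_{h\Sigma_k}.$$

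This is the formula conjectured by Arone and Ching. I do not address the refinement with Koszul dual module structures proposed in [MT].

**Sources of the ideas.** Comonadic descent for Taylor towers comes from Arone–Ching [AC1]. Coalgebra models for truncated homotopy theories, and the role of the Tate diagonal in them, come from Heuts [He]. The comparison of Goodwillie and Weiss towers extends [BE] from spheres to arbitrary reduced functors. What makes this possible is that every reduced pointed functor is a filtered colimit of functors whose connectivity grows linearly.

## 2. Results used

### Weiss calculus

**(W1)** [W; T, §§3–4]. The functor $T_n=\operatorname{colim}_i\tau_n^i$ is the localization onto $n$-polynomial functors, where
$$\tau_nF(V)=\operatorname{holim}_{0\ne U\subseteq\Bbbk^{n+1}}F(V\oplus U).$$
This is a finite limit of values of $F$ in dimensions greater than $|V|$. Every $n$-polynomial functor is $(n+1)$-polynomial. The functor $T_0F$ is constant with value $\operatorname{colim}_JF$.

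**(W2)** [W, erratum; T, §9]. Suppose $F(V)\to F'(V)$ is $(\delta(n+1)|V|-c)$-connective for some constant $c$ and all large $V$. Then $F\to F'$ is a $T_n$-equivalence.

The unpointed and stable versions of these statements follow by applying the pointed ones to $F_+$ and to the functors $\Omega^\infty\Sigma^iX$.

**(W3)** [BKT]. Sending $\Theta$ to $V\mapsto(S^{\Bbbk^j\otimes V}\otimes\Theta)_{h\mathrm{Aut}(j)}$ identifies $\mathrm{Sp}^{B\mathrm{Aut}(j)}$ with the $j$-homogeneous functors $J\to\mathrm{Sp}$. The functor $\Sigma^\infty_+h_U$ is $|U|$-polynomial.

**(W4)** [Mi]. Filter $J(U,U\oplus W)$ by the rank of $f-\iota$, where $\iota$ is the inclusion. The $j$-th cofibre is, naturally in $W$, the Thom space of a bundle over $\mathrm{Gr}_j(U)$. Its fibre at $N\subseteq U$ is $\mathfrak a(N)\oplus\mathrm{Hom}(N,W)$, where $\mathfrak a(N)$ is the space of skew-adjoint endomorphisms.

By (W1), $T_n$ commutes with finite limits, filtered colimits and $\Omega^\infty$. On spectrum-valued functors it commutes with all colimits, and $\mathcal M$ is closed under limits and colimits. Since $\Omega^\infty$ preserves $n$-polynomial functors, $\Sigma^\infty_+$ preserves $T_n$-equivalences. Hence $L$ and $R$ are well defined.

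**Shifts.** A *shift* is an operation $\sigma F=F(W\oplus-)$. Shifts commute with $T_n$ and with pointwise constructions. We use two further facts.

- A shift detects equivalences between polynomial functors. This follows from (W1) by descending induction on dimension.
- A reduced $F:J\to\mathcal S$ has a base point after a shift. Indeed, some $F(W)$ is nonempty, and $0$ is initial in $J$.

Applying the second fact to $RX$ shows that every $X\in\mathcal A$ has the form $\mathbb S\oplus Y$ after a shift.

### Goodwillie calculus

See [AC2] for a survey. Write $P_kG$ for the $k$-excisive approximation of $G$. Put $I_k=P_k(\mathrm{Id}_{\mathcal S_*})$ and $Q_k=P_k(\Sigma^\infty\Omega^\infty)$. Both preserve filtered colimits.

**(G1)** [G2; G3; Jo]. There are natural fibre sequences
$$I_kZ\to I_{k-1}Z\to\Omega^\infty\Sigma\,\mathbb D_k(\Sigma^\infty Z),\qquad \mathbb D_k(E)=(\partial_k\mathrm{Id}\otimes E^{\otimes k})_{h\Sigma_k}.$$
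Here $I_0=*$, $\mathbb D_1(E)=E$, and $\partial_k\mathrm{Id}$ is $(1-k)$-connective. If $Z$ is $r$-connective with $r\ge2$, then $Z\to I_kZ$ is $((k+1)(r-1)+1)$-connective.

**(G2)** [AK; BK]. For connected $Z$, we have $\lim_kI_kZ\simeq\mathbb Z_\infty Z$ under $Z$. This is equivalent to $Z$ if $Z$ is nilpotent.

**(G3)** [AhK]. The layers of $\{Q_kE\}$ are $(E^{\otimes k})_{h\Sigma_k}$, and $\Sigma^\infty\Omega^\infty E\to Q_1E=E$ is the counit. If $E$ is $r$-connective with $r$ large, then $\Sigma^\infty\Omega^\infty E\to Q_kE$ is $((k+1)r-c_k)$-connective for a constant $c_k$.

**(G4)** (Higher Blakers–Massey [G2].) If $Z$ is $r$-connective with $r\ge2$, then
$$Z\to\lim_{\emptyset\ne S\subseteq\{0,\dots,n\}}Z*S$$
is $((n+1)(r-1)+1)$-connective. Here $Z*S$ is the join.

**(G5)** [Mc]. For $G$ as in Theorem 3, there is a natural map $P_kG(E)\to(\partial_kG\otimes E^{\otimes k})^{h\Sigma_k}$. Its restriction to the $k$-th layer is the norm map.

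## 3. Spectrum-valued functors

Put $X^{\ge j}=\operatorname{fib}(X\to T_{j-1}X)$. This construction preserves colimits. Say that a functor to spaces or spectra has *slope $d$* if its value at $V$ is $(\delta d|V|-c)$-connective for some $c$ and all large $V$. By (W2), such a functor is $d$-reduced.

**Lemma 3.1.** *The spectrum $(\Sigma^\infty_+h_U)^{\ge j}(V)$ is bounded below, and it vanishes for $j>|U|$. If $|V|\ge|U|$, it is $j(\delta(|V|-|U|+1)-1)$-connective.*

*Proof.* The vanishing is (W3). As a functor of $W$, the $j$-th Thom spectrum in (W4) is $j$-homogeneous. Since $D_j$ is exact and commutes with shifts, this Thom spectrum is $(D_j\Sigma^\infty_+h_U)(U\oplus W)$. Its bundle has real rank at least $(\delta-1)j+\delta j|W|$.

The functor $(\Sigma^\infty_+h_U)^{\ge j}$ is a finite extension of the layers of degree at least $j$. This gives the estimate. By (W1), its remaining values are finite limits of those just estimated, so they are bounded below. ∎

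**Lemma 3.2.** *Let $d\ge0$. Every $d$-reduced $X:J\to\mathrm{Sp}$ is a filtered colimit of functors of slope $d$. Consequently, the pointwise tensor product of an $a$-reduced and a $b$-reduced functor is $(a+b)$-reduced.*

*Proof.* Write $X$ as a filtered colimit of finite cell functors $X_\alpha$, built from suspensions and desuspensions of the $\Sigma^\infty_+h_U$. Then $X=X^{\ge d}=\operatorname{colim}X_\alpha^{\ge d}$. Each $X_\alpha^{\ge d}$ has slope $d$ by Lemma 3.1. The second claim follows because slopes add under tensor products. ∎

In particular, the functors killed by $T_n$ form a tensor ideal. So $\mathcal M$ and $T_n:\mathrm{Fun}(J,\mathrm{Sp})\to\mathcal M$ are symmetric monoidal. The next statement is a form of the multiplicativity of the Weiss tower due to Hahn–Yuan [HY].

**Proposition 3.3.** *The functor $\Theta_*$ preserves colimits and is symmetric monoidal from $\otimes$ to $\circledast$. Moreover,*
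$$(X^{\otimes k})^{\ge j}\simeq\operatorname*{colim}_{j_1+\dots+j_k\ge j}X^{\ge j_1}\otimes\dots\otimes X^{\ge j_k}.\tag{1}$$

*Proof.* Let $\mathcal W$ be the category of filtrations $X^0\leftarrow X^1\leftarrow\cdots$ in which $X^j$ is $j$-reduced and $X^j/X^{j+1}$ is $j$-polynomial. These conditions force $X^j=(X^0)^{\ge j}$. The mapping spectrum from a $j$-reduced functor to a $(j-1)$-polynomial functor is zero, so maps lift uniquely to the filtrations. Thus evaluation at $0$ is an equivalence $\mathcal W\simeq\mathrm{Fun}(J,\mathrm{Sp})$.

The assignment $U\mapsto\Sigma^\infty S^{U\otimes-}$ is symmetric monoidal on the groupoid of inner product spaces. Extend it by colimits and grade it by dimension. By (W3), this identifies $(\prod_j\mathrm{Sp}^{B\mathrm{Aut}(j)},\circledast)$, as a symmetric monoidal category, with the graded functors whose $j$-th term is $j$-homogeneous.

Now $\mathcal W$ contains the unit and is closed under Day convolution of filtrations. The reducedness condition follows from Lemma 3.2. The polynomial condition follows from the previous paragraph, since the associated graded functor is symmetric monoidal. Evaluation at $0$ is also symmetric monoidal. This proves monoidality of $\Theta_*$ and formula (1). Finally, each $D_j$ preserves colimits. ∎

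We record one consequence:

> **(†)** If $g$ is a $T_{j-1}$-equivalence between reduced functors $J\to\mathrm{Sp}$, then $\mathbb D_k(g)$ is a $T_j$-equivalence for all $k\ge2$.

Indeed, if $\Theta_0Y=0$ and $k\ge2$, then $(\Theta_*Y)^{\circledast k}$ in degrees $\le j$ involves only the $\Theta_iY$ with $i<j$.

## 4. Space-valued functors

For $F:J\to\mathcal S$ and $b\in T_0F$, let $F_b$ be the fibre of $F\to T_0F$ over $b$.

**Lemma 4.1.** *We have $T_j(F_b)=(T_jF)_b$. The assignment $F\mapsto(T_0F,\ b\mapsto F_b)$ identifies $n$-polynomial functors with pairs consisting of a space $B$ and a functor from $B$ to reduced $n$-polynomial functors.*

A morphism of pairs is a map of spaces together with a map of families over it.

*Proof.* Descent gives $\mathrm{Fun}(J,\mathcal S)_{/B}\simeq\mathrm{Fun}(B,\mathrm{Fun}(J,\mathcal S))$, naturally in $B$. The functor $T_j$ is left exact and fixes constants, so it commutes with taking fibres over $B$. Hence $F$ is $n$-polynomial exactly when all its fibres are. Likewise, $F\to B$ is a $T_0$-equivalence exactly when all its fibres are reduced. ∎

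**Lemma 4.2.** *Let $F$ be generated in dimensions $\le m$. Then so is each $F_b$. If $|V|\ge m$ and $r=\delta(|V|-m+1)-1$, then $F_b(V)$ is $r$-connective. If $r\ge1$, it is nilpotent.*

*Proof.* Put $B=T_0F$. Taking the fibre over $b$ preserves colimits of functors over $B$. A map $h_U\to B$ is constant, since $T_0h_U=*$. Its fibre is therefore the product of $h_U$ with a path space of $B$, which is a colimit of copies of $h_U$. This proves the first claim.

For $|U|\le m$, the Stiefel manifold $h_U(V)$ is $r$-connective. Colimits preserve $r$-connective maps, and $T_0$ preserves colimits. So $F(V)\to T_0F$ is $r$-connective.

Suppose $r\ge1$, and let $\Gamma$ be the identity component of the isometry group of $V$. In the complex case $h_U(V)_{h\Gamma}=BU(|V|-|U|)$. In the real case $|V|>|U|$, and $h_U(V)_{h\Gamma}=BSO(|V|-|U|)$. Both spaces are simply connected.

Passing to colimits, $F_b(V)_{h\Gamma}\to T_0F_b=*$ is 2-connective. So the connected space $F_b(V)$ is the fibre of a map from a simply connected space to $B\Gamma$. Its fundamental group therefore acts trivially on all its homotopy groups. ∎

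**Proposition 4.3.**

(a) *If $F:J\to\mathcal S_*$ is reduced, then $F\to I_kF$ is a $T_n$-equivalence for $k\ge n$.*

(b) *If $F:J\to\mathcal S$ is reduced, then $F\to\lim_{\emptyset\ne S\subseteq\{0,\dots,n\}}F*S$ is a $T_n$-equivalence.*

(c) *If $Y:J\to\mathrm{Sp}$ is $d$-reduced with $d\ge1$, then $\Sigma^\infty\Omega^\infty Y\to Q_kY$ is a $T_n$-equivalence whenever $(k+1)d>n$.*

*Proof.* Let $F$ be pointed and reduced. Write it as a filtered colimit of finite pointed cell functors $F_\alpha$. Then
$$F=\operatorname{fib}(F\to T_0F)=\operatorname*{colim}_\alpha\operatorname{fib}(F_\alpha\to T_0F_\alpha).$$
Each term has slope 1 by Lemma 4.2.

Both sides of the map in (a) preserve filtered colimits, so we may assume that $F$ has slope 1. Then (G1) and (W2) apply. For (b), first shift so that $F$ is pointed, and argue in the same way using (G4). For (c), use Lemma 3.2, (G3) and (W2). ∎

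Let $F$ be pointed and reduced, and put $Y=T_n\Sigma^\infty F$. For $j\le n$ we obtain a natural equivalence $T_jF\simeq T_jI_jF$ and natural fibre sequences
$$T_jI_kF\to T_jI_{k-1}F\to\Omega^\infty\Sigma\,T_j\mathbb D_k(Y).\tag{2}$$
We may use $Y$ in place of $\Sigma^\infty F$ because $\mathbb D_k$ preserves $T_j$-equivalences.

**Corollary 4.4.**

(a) *If $Y:J\to\mathrm{Sp}$ is reduced and polynomial, and $\Omega^\infty Y\simeq*$, then $Y=0$.*

(b) *A pointed $F\in\mathcal P$ lies in $\mathcal P^\Lambda$ if and only if $\Theta_1F,\dots,\Theta_nF$ are $\Lambda$-local.*

*Proof.* (a) Suppose $Y$ is $j$-reduced, with $j\ge1$. Proposition 4.3(c) with $k=1$ gives $T_jY\simeq T_j\Sigma^\infty\Omega^\infty Y=0$. So $Y$ is $(j+1)$-reduced. By induction $T_jY=0$ for all $j$, and hence $Y=0$.

(b) Put $Y=T_n\Sigma^\infty F$. It is $\Lambda$-local exactly when its derivatives are. By (2), the fibre of $\Theta_jF\to\Theta_jY$ is a finite extension of the $\Theta_j\mathbb D_k(Y)$ with $k\ge2$. By Proposition 3.3, these are $\Lambda$-local if $\Theta_iY$ is $\Lambda$-local for all $i<j$. Both implications follow by induction on $j$. ∎

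## 5. Proof of Theorem 1(a)

We have $R(\mathbb S\oplus Y)=\Omega^\infty Y$. Since $(q+1)d>n$, Proposition 4.3(c) gives
$$K(\mathbb S\oplus Y)\simeq\mathbb S\oplus T_nQ_qY.\tag{3}$$
The stated filtration now comes from (G3).

By the Barr–Beck–Lurie theorem [HA, 4.7.3.5], it remains to show two things. First, $L$ is conservative. Second, every $L$-split cosimplicial object of $\mathcal P$ has a totalization in $\mathcal P$, and $L$ preserves it.

**Step 1: conservativity.** Suppose $Lf$ is an equivalence. After a shift, $f$ is a map of pointed functors. By (2) and induction on $k$, each $T_nI_kf$ is an equivalence. Taking $k=n$ shows that $f$ is one.

**Step 2: existence of totalizations.** Call a cosimplicial functor $F^\bullet$ *regular* if
$$T_j\operatorname{Tot}F^\bullet\to\operatorname{Tot}T_jF^\bullet$$
is an equivalence for all $j$. Here Tot is formed pointwise. Split cosimplicial objects are regular. Finite limits of regular objects are regular, since $T_j$ is left exact.

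First suppose that $F^\bullet$ is a diagram of pointed reduced $n$-polynomial functors and that $T_n\Sigma^\infty F^\bullet$ is split. The third term of (2) is a functor of $T_n\Sigma^\infty F^\bullet$, so it is split too. By induction on $k$, each $T_nI_kF^\bullet$ is regular. Hence $F^\bullet$ is regular.

Now let $F^\bullet$ be any $L$-split cosimplicial object of $\mathcal P$. Then $Y^\bullet=\operatorname{fib}(LF^\bullet\to\mathbb S)$ is split. Let $S$ be a nonempty finite set, and choose a point of $S$. Then $F^\bullet*S$ is a diagram of pointed reduced functors. It is a wedge of $|S|-1$ copies of the unreduced suspension of $F^\bullet$, so
$$T_n\Sigma^\infty(F^\bullet*S)\simeq(\Sigma Y^\bullet)^{\oplus(|S|-1)}.$$
By the pointed case, $T_n(F^\bullet*S)$ is regular. By Proposition 4.3(b), $F^\bullet$ is a finite limit of these objects, so it is regular.

Put $F=\operatorname{Tot}F^\bullet$. It is $n$-polynomial, and regularity gives $T_{d-1}F=*$. Thus $F\in\mathcal P$.

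**Step 3: preservation.** Shift so that $F$ is pointed. This makes the whole augmented diagram $F\to F^\bullet$ pointed. Put $Y=T_n\Sigma^\infty F$ and $Z=\operatorname{Tot}Y^\bullet$. We must show that $g:Y\to Z$ is an equivalence.

The functor $Y$ is reduced. So is $Z$, since it is a retract of $Y^0$. Hence $T_0g$ is an equivalence. Suppose that $T_{j-1}g$ is an equivalence, where $1\le j\le n$. For $1\le k\le j$, consider
$$\alpha_k:T_jI_kF\to\operatorname{Tot}T_jI_kF^\bullet.$$
The map $\alpha_j$ is an equivalence, by regularity and Proposition 4.3(a).

Every functor preserves the split totalization of $Y^\bullet$. So by (2), the square formed by $\alpha_k$ and $\alpha_{k-1}$ induces the map $\Omega^\infty T_j\mathbb D_k(g)$ on fibres over the base point. For $k\ge2$ this is an equivalence, by (†).

It follows that if $\Omega^i\alpha_k$ is an equivalence and $k\ge2$, then $\Omega^{i+1}\alpha_{k-1}$ is an equivalence. Descending from $k=j$, we find that
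$$\Omega^{j-1}\alpha_1=\Omega^{j-1}\Omega^\infty T_jg$$
is an equivalence. Apply Corollary 4.4(a) to $\Sigma^{1-j}\operatorname{fib}(T_jg)$. It shows that $T_jg$ is an equivalence. At $j=n$ we conclude that $g$ is one.

Finally, pointed functors form $\mathcal P_{*/}$, and $\mathcal A_{\mathbb S/}$ is the $d$-reduced part of $\mathcal M$. Limits and equivalences in these categories are detected on underlying objects. So $T_n\Sigma^\infty$, with right adjoint $\Omega^\infty$, also satisfies the Barr–Beck conditions. ∎

## 6. Proof of Theorem 1(b)

By (3) and a shift, $K$ preserves $\mathcal A^\Lambda$. Hence $L:\mathcal P^\Lambda\to\mathcal A^\Lambda$ is comonadic. In Steps 1–3, assume that $q!$ is invertible in $\Lambda$.

**Step 1: cofree coalgebras.** In a larger universe, form $\mathcal E=\mathrm{Ind}(\mathcal M^{op})$. This is a stable presentably symmetric monoidal category. It contains $\mathcal M^{op}$ as a full stable symmetric monoidal subcategory closed under retracts.

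The forgetful functor $\mathrm{CAlg}(\mathcal E)\to\mathcal E_{\mathbb S/}$ is monadic. Its left adjoint is
$$\mathrm{Fr}(X)=\mathrm{Sym}(X)\otimes_{\mathrm{Sym}(\mathbb S)}\mathbb S.$$
This object has an exhaustive increasing filtration with quotients $\mathrm{Sym}^k(X/\mathbb S)$. To see this, apply the same formula to the two-step filtration $\mathbb S\to X$. The colimit and associated graded functors commute with the formula, and $\mathrm{Fr}(\mathbb S\oplus Y)=\mathrm{Sym}(Y)$.

If $X\in\mathcal A^\Lambda$, the cofibre $X/\mathbb S$ in $\mathcal E$ is $\bar X$. Its $k$-th tensor power vanishes for $k>q$, by Lemma 3.2. For $1\le k\le q$, the object $\mathrm{Sym}^k\bar X$ is a retract of that tensor power, because $k!$ acts invertibly. So the monad $\mathrm{Fr}$ preserves $(\mathcal A^\Lambda)^{op}$.

Passing to opposites, $\mathcal C^\Lambda\to\mathcal A^\Lambda$ is comonadic. Its right adjoint $\mathrm{Cof}$ satisfies
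$$\mathrm{Cof}(\mathbb S\oplus Y)=\bigoplus_{k=0}^q\big(T_n(Y^{\otimes k})\big)^{h\Sigma_k}.$$
A shift is exact and symmetric monoidal on $\mathcal M$. It therefore extends to a colimit-preserving symmetric monoidal functor on $\mathcal E$, and so it commutes with $\mathrm{Cof}$.

**Step 2: comparison of cofree objects.** The counit $LRX\to X$ gives a coalgebra map $\theta_X:\tilde LRX\to\mathrm{Cof}(X)$. We claim that it is an equivalence. After a shift we may assume $X=\mathbb S\oplus Y$.

For a $\Lambda$-local spectrum $E$, define
$$\varphi_E:\Sigma^\infty_+\Omega^\infty E\to\bigoplus_{k=0}^q(E^{\otimes k})^{h\Sigma_k}.$$
Its $k$-th component is the $k$-fold diagonal, followed by the $k$-th tensor power of the counit $\Sigma^\infty_+\Omega^\infty E\to E$. The fixed points here agree with orbits, so they commute with $T_n$. Thus $\theta_X=T_n\varphi_Y$.

Precompose with $\Lambda$-localization to regard $\varphi$ as a map of functors on all spectra. Its target is $q$-excisive, and the $k$-th summand is $k$-homogeneous. It is an equivalence at $E=0$.

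Fix $1\le k\le q$. The $k$-th cross effect of the source is $\bigotimes_{i=1}^k\Sigma^\infty\Omega^\infty E_i$. The $k$-th cross effect of the $k$-th summand of the target is $\bigotimes_iE_i$, through the projection
$$\Big(\big(\textstyle\bigoplus_iE_i\big)^{\otimes k}\Big)^{h\Sigma_k}\to E_1\otimes\dots\otimes E_k.$$
The $k$-fold diagonal of $\prod_i\Omega^\infty E_i$, followed by the $i$-th projection on the $i$-th factor, is the identity. So the map between these cross effects is the tensor product of the counits. By (G3), it becomes an equivalence after multilinearization.

Multilinearized cross effects determine the layers [G3]. So $\varphi$ identifies its target with $\mathbb S\oplus Q_qE$. Proposition 4.3(c) now shows that $T_n\varphi_Y$ is an equivalence.

**Step 3: the equivalence.** By Step 2,
$$\mathrm{Map}(F,RX)\simeq\mathrm{Map}(LF,X)\simeq\mathrm{Map}(\tilde LF,\tilde LRX).$$
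Every object of $\mathcal P^\Lambda$ or $\mathcal C^\Lambda$ is the totalization of its cobar resolution by cofree objects. These resolutions split over $\mathcal A^\Lambda$, and $\tilde L$ preserves totalizations of diagrams that split there. Hence $\tilde L$ is fully faithful.

By full faithfulness and Step 2, the cobar resolution of any $C\in\mathcal C^\Lambda$ lifts to an $L$-split diagram in $\mathcal P^\Lambda$. The functor $\tilde L$ sends its totalization to $C$. So $\tilde L$ is an equivalence.

**Step 4: necessity.** Let $p\le q$ be a prime that is not invertible in $\Lambda$. Put $Y(V)=\mathbb S_\Lambda\otimes S^{\Bbbk^d\otimes V}$. This functor is $d$-homogeneous, and the pointwise power $Y^{\otimes p}$ is $n$-polynomial because $pd\le n$.

Let $C=\mathbb S\oplus Y\in\mathcal C^\Lambda$ be the trivial coalgebra, dual to the trivial square-zero extension. The composite of its $p$-fold comultiplication with the projection to $(Y^{\otimes p})^{hC_p}$ is null.

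Suppose $C\simeq\tilde LF$, and let $u$ be the composite $\Sigma^\infty_+F\to C\to Y$. We use the Tate diagonal $\Delta_E:E\to(E^{\otimes p})^{tC_p}$ of [NS, §III.1]. It is natural in $E$, and on $\mathbb S$ it is the canonical map. On suspension spectra it is therefore induced by the diagonal of spaces, because a natural transformation out of $\Sigma^\infty_+$ is determined by its value at a point.

By naturality and the triviality of $C$, the map $\Delta_Y\circ u$ is null. Its target $(Y^{\otimes p})^{tC_p}$ is $n$-polynomial. Since $C=T_n\Sigma^\infty_+F$ and $C\to Y$ has a section, $\Delta_Y$ is null.

At $V=0$, however, the composite
$$\mathbb S\to\mathbb S_\Lambda\xrightarrow{\Delta}(\mathbb S_\Lambda^{\otimes p})^{tC_p}\to H\mathbb F_p^{\,tC_p}$$
is the unit of $\pi_0H\mathbb F_p^{\,tC_p}=\mathbb F_p$. This is a contradiction, so $\tilde L$ is not essentially surjective. ∎

## 7. Convergence

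**Proposition 7.1.** *Let $F:J\to\mathcal S$ be reduced, and choose a point of $F(V)$. Suppose that $(\Sigma^\infty_+F)^{\ge j}(V)$ is $a_j$-connective for $j\ge1$, where the integers $a_j$ tend to infinity. Then*
$$T_\infty F(V)\simeq\lim_kI_k(F(V))$$
*under $F(V)$.*

*If moreover $a_j=jr$ with $r\ge2$, and $F(V)$ is $r$-connective, then $F(V)\to T_nF(V)$ is $((n+1)(r-1)+1)$-connective.*

*Proof.* Shift by $V$. We may then assume that $F$ is pointed and that we evaluate at $V=0$. Put $X=\Sigma^\infty F$ and $a_0=0$. By (1), the spectrum $(X^{\otimes k})^{\ge n+1}(V)$ has connectivity at least
$$c_k(n)=\min\{a_{j_1}+\dots+a_{j_k}: j_1+\dots+j_k\ge n+1\}.$$
For fixed $k$ this tends to infinity with $n$. Since $(-)^{\ge n+1}$ preserves colimits, $\mathbb D_kX(V)\to T_n\mathbb D_kX(V)$ is $(c_k(n)+1-k)$-connective.

If a map of fibre sequences is $N$-connective on total spaces and $(N+1)$-connective on bases, then it is $N$-connective on fibres. Apply this inductively to (G1). It shows that
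$$I_kF(V)\to T_nI_kF(V)\quad\text{is }\min_{1\le l\le k}\big(c_l(n)+1-l\big)\text{-connective}.\tag{4}$$
So the Weiss tower of $I_kF$ converges at $V$. By Proposition 4.3(a),
$$T_\infty F(V)\simeq\lim_n\lim_kT_nI_kF(V)\simeq\lim_k\lim_nT_nI_kF(V)\simeq\lim_kI_k(F(V)).$$

If $a_j=jr$, then $c_l(n)=(n+1)r$. Factor the map in question as
$$F(V)\to I_nF(V)\to T_nI_nF(V)\simeq T_nF(V).$$
The first arrow is $((n+1)(r-1)+1)$-connective by (G1). The second is $((n+1)(r-1)+2)$-connective by (4). ∎

**Proof of Theorem 2.** For (a) and (b), Lemmas 4.1 and 4.2 let us replace $F$ by $F_b$. So assume that $F$ is reduced.

There are finitely many isomorphism classes of $U$ with $|U|\le m$. So Lemma 3.1 passes to colimits: $(\Sigma^\infty_+F)^{\ge j}(V)$ is bounded below, vanishes for $j>m$, and is $jr$-connective when $|V|\ge m$. Proposition 7.1 and (G2) give the connected case of (b). Together with Lemma 4.2, they also give (a).

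Suppose $F(V)$ is empty. The functor $\Omega^\infty\Sigma^\infty_+F\times_{\Omega^\infty\mathbb S}\{1\}$ is $m$-polynomial and receives a map from $F$. It is empty at $V$, since $0\ne1$ in $\pi_0\mathbb S$. So $T_mF(V)$ is empty, and hence so is $T_\infty F(V)$.

For (c), put $U=\mathbb C^{m-1}$. Choose a finite pointed acyclic complex $A$ that is not contractible, and set
$$F=A\wedge\operatorname{cofib}\big((h_{U\oplus\mathbb C})_+\to(h_U)_+\big).$$
This functor is reduced and generated in dimensions $\le m$. Since $\Sigma^\infty F=0$, the sequences (2) give $T_nF=*$ for all $n$. But $F(U)=A\wedge\mathrm{Aut}(m-1)_+$ has $A$ as a retract. So the tower does not converge in dimension $m-1$. ∎

**Example.** Proposition 7.1 also applies to $V\mapsto BU(V)$ and $V\mapsto BO(V)$. Their fibres over $T_0$ are the functors $\operatorname{colim}_uJ(\Bbbk^u,\Bbbk^u\oplus V)$. Lemma 3.1 allows $a_j=j(\delta(|V|+1)-1)$, independently of $u$. The spaces $U(\infty)$ and $O(\infty)/O(1)\cong SO(\infty)$ are connected and nilpotent. So the tower of $BU(V)$ converges at $V=0$, and that of $BO(V)$ converges at $V=\mathbb R$. Each is one dimension below the range in [BE].

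## 8. Proof of Theorem 3

Fix $n$. We first show that $G\circ X\to P_nG\circ X$ is a $T_n$-equivalence. Both sides preserve colimits in $G$. The functors $G$ under consideration are generated, under colimits and desuspensions, by
$$E\mapsto\Sigma^\infty\Omega^\infty(A^\vee\otimes E),\qquad A\text{ a finite spectrum},$$
since these corepresent evaluation at finite spectra. For these generators, the claim is Proposition 4.3(c) applied to $A^\vee\otimes X$.

Put $M_k=\partial_kG\otimes X^{\otimes k}$. It follows that $\Theta_n(G\circ X)$ is the top of a finite tower with fibre sequences
$$(\Theta_nM_k)_{h\Sigma_k}\to\Theta_n(P_kG\circ X)\to\Theta_n(P_{k-1}G\circ X),\qquad 1\le k\le n.\tag{5}$$
By Proposition 3.3, $\Theta_*M_k=\partial_kG\otimes(\Theta_*X)^{\circledast k}$. This vanishes in degree $n$ when $k>n$. So it suffices to split each sequence (5) in $\mathrm{Sp}^{B\mathrm{Aut}(n)}$.

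By (G5), there is a map
$$\Theta_n(P_kG\circ X)\to\Theta_n(M_k^{h\Sigma_k})\to(\Theta_nM_k)^{h\Sigma_k}.$$
Norm maps of finite groups are compatible with exact functors. So the restriction of this map to the first term of (5) is the norm of $\Theta_nM_k$. We show that this norm is an equivalence, which can be checked on underlying spectra.

By the formula for Day convolution, $\Theta_nM_k$ is the colimit of a $\Sigma_k$-equivariant local system of spectra. Its base is the space of ordered orthogonal decompositions $\Bbbk^n=U_1\oplus\dots\oplus U_k$. Since $\Theta_0X=0$, only decompositions with every $U_i\ne0$ contribute.

These decompositions form a closed manifold on which $\Sigma_k$ acts freely. Hence $\Theta_nM_k$ is built from finitely many induced $\Sigma_k$-spectra, and its norm is an equivalence. The first map of (5) therefore has a retraction, and the sequence splits. ∎
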